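\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=30mm,right=30mm,top=20mm,bottom=20mm,paper=a4paper]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}_d}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmax}{\overline{\lambda}}
\newcommand{\lmin}{\underline{\lambda}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\too}[1]{\xrightarrow{#1}}
\title{The Dirichlet spectrum of badly approximable matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Agin and Weiss proved that for $(m,n)\neq(1,1)$ and arbitrary norms, the Dirichlet spectrum of $m\times n$ matrices is an interval $[0,\Delta]$. We show that every $c\in(0,\Delta)$ is the Dirichlet constant of a badly approximable matrix, whose Lagrange constant can moreover be any sufficiently small positive number. For vectors and linear forms with the maximum norm, we determine the set of all pairs (Dirichlet constant, Lagrange constant) up to a multiplicative constant. We also prescribe any $c\in[0,\Delta]$ together with any non-increasing exact order of approximation $\psi(t)=o(t^{-n/m})$.
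\end{abstract}

\section{Introduction}

Terms are printed in bold where they are defined.

Fix positive integers $m,n$ with $d=m+n\geq3$, and arbitrary norms on $\R^m$ and $\R^n$, both denoted by $\|\cdot\|$. Let $M_{m,n}$ be the space of real $m\times n$ matrices. For $\Theta\in M_{m,n}$ and large $t$ put
$$\chi(\Theta,t)=t^{n/m}\min\{\|\Theta q-p\|\ :\ q\in\Z^n,\ 0<\|q\|\leq t,\ p\in\Z^m\}.$$
The \textbf{Dirichlet constant} and the \textbf{Lagrange constant} of $\Theta$ are
$$D(\Theta)=\limsup_{t\to\infty}\chi(\Theta,t),\qquad L(\Theta)=\liminf_{t\to\infty}\chi(\Theta,t),$$
and $\Theta$ is \textbf{badly approximable} if $L(\Theta)>0$. Let $\Delta$ be the optimal constant in Dirichlet's theorem, that is, the largest value of $D$. For the maximum norms $\Delta=1$.

Agin and Weiss \cite{AW} proved that $D$ takes each value in $[0,\Delta]$ on an uncountable dense set. Their construction gives no lower bound for $L$. Call a subset of $M_{m,n}$ \textbf{large} if its intersection with every non-empty open set has positive Hausdorff dimension. Our main result is the following.

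\begin{Theorem}\label{main}
Let $m+n\geq3$ and let the norms be arbitrary. For every $c_0<\Delta$ there is $\kappa>0$ such that the set
$$\{\Theta\in M_{m,n}\ :\ D(\Theta)=c,\ L(\Theta)=\ell\}$$
is large whenever $0<c\leq c_0$ and $0<\ell\leq\kappa\,c^{d/(d-2)}$.
\end{Theorem}

\begin{Corollary}\label{bad}
The set of Dirichlet constants of badly approximable matrices is either $(0,\Delta)$ or $(0,\Delta]$. It is $(0,\Delta)$ for the maximum norms, and for every norm when $(m,n)=(2,1)$.
\end{Corollary}

We recall the related work. Special cases of the theorem of \cite{AW} were obtained by Akhunzhanov and Shatskov \cite{AS}, by Schleischitz \cite{S1,S2}, and by Hussain, Schleischitz and Ward \cite{HSW}. The closest predecessor of Theorem \ref{main} is due to Akhunzhanov and Moshchevitin \cite{AM}, who treated $(m,n)=(2,1)$ with the Euclidean norm. They showed that the Dirichlet constants of badly approximable vectors are \emph{dense} in $[0,\Delta]$. Their bound on $L$ deteriorates as the required precision increases, so it does not produce a given value.

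For the Lagrange constant alone, Kleinbock \cite{K} showed that the closure of the set of values is an interval. Cheung, Wang and Zhang \cite{CWZ} showed that for $(m,n)=(2,1)$ all small values occur; see also \cite{H} for weighted vectors. These results do not prescribe $D$.

\subsection{Some extensions of the main result}

Define the \textbf{joint spectrum} by $\mathbb{J}_{m,n}=\{(D(\Theta),L(\Theta)):\Theta\in M_{m,n}\}$. For vectors and linear forms the exponent in Theorem \ref{main} is optimal. With the maximum norm we also find the correct order at the other end of the spectrum.

\begin{Theorem}\label{shape}
Let $\min(m,n)=1$ and $d\geq3$. There is $C>1$, depending on $d$ and the norms, such that:
\begin{enumerate}
\item[(a)] $L(\Theta)\leq C\,D(\Theta)^{d/(d-2)}$ for all $\Theta$.
\item[(b)] For the maximum norm, with $\Phi(c)=c^{\,d/(d-2)}(1-c)^{n/d}$ and $c$ ranging over $[0,1]$,
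$$\{(c,\ell):0\leq\ell\leq C^{-1}\Phi(c)\}\ \subset\ \mathbb{J}_{m,n}\ \subset\ \{(c,\ell):0\leq\ell\leq C\,\Phi(c)\}.$$
\end{enumerate}
\end{Theorem}

Part (a) is essentially known. For $(m,n)=(2,1)$ it goes back to Jarn\'{\i}k (see \cite[Proposition 3]{AM}). In general it is the version with constants of the Marnat--Moshchevitin inequality \cite{MM}, and our short proof follows Nguyen, Po\"els and Roy \cite{NPR}.

Section 2 states the result for $\ell=0$, where the whole order of approximation can be prescribed (Theorem \ref{psi}). Section 3 passes to the space of lattices and states a version of Theorem \ref{main} for arbitrary exhaustions (Theorem \ref{dyn}). Section 4 contains two topological theorems, which we apply in Section 5. Six technical lemmas are stated in Section 3 and proved in Section 6.

The proof moves a bounded trajectory by the centralizer of the flow until its peak has the required height. The difficulty is to reach the moved trajectory \emph{exactly} without leaving a compact part of the cusp. We do this with the commutator iteration of the Solovay--Kitaev theorem \cite{DN}. A cocycle with values in the centralizer is also the main object in \cite{CWZ}, where it is controlled by elliptic elements of $SL_2(\R)$. The trajectories in Lemma \ref{deep} are modelled on the regular graphs of Schmidt and Summerer \cite{SS}.

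Three questions are left open. We do not treat the unequal weights allowed in \cite[Theorem 2]{AW}. We do not decide in general whether $\Delta$ belongs to the set in Corollary \ref{bad}. We do not find the optimal exponent when $\min(m,n)\geq2$.

\section{Exact order of approximation}

Let $\psi:(0,\infty)\to(0,\infty)$ be non-increasing. We say that $\Theta$ has \textbf{exact order $\psi$} if
$$\liminf_{\|q\|\to\infty}\ \min_{p\in\Z^m}\frac{\|\Theta q-p\|}{\psi(\|q\|)}=1 .$$

\begin{Theorem}\label{psi}
Let $m+n\geq3$, let the norms be arbitrary, and let $\psi$ be non-increasing with $\psi(t)=o(t^{-n/m})$. For every $c\in[0,\Delta]$, every non-empty open subset of $M_{m,n}$ contains uncountably many $\Theta$ of exact order $\psi$ with $D(\Theta)=c$.
\end{Theorem}

Taking $\psi(t)=t^{-\omega}$, $t^{-n/m}/\log(2+t)$ or $e^{-t}$ gives:

\begin{Corollary}
Every $c\in[0,\Delta]$ occurs together with every ordinary exponent $\omega\in[n/m,\infty]$.
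\end{Corollary}

Schleischitz \cite{S1} obtained such a statement for $n=1$ and the maximum norm, for $\psi$ of polynomial decay faster than $t^{-1-\eps}$. Earlier results of this kind \cite{BGMRV} control $D$ only up to a multiplicative constant. For exact order without a condition on $D$, see \cite{HLW}.

\section{The diagonal flow on $\X$}

Let $G=SL_d(\R)$ and let $\X$ be the space of unimodular lattices in $\R^d$. Write $\R^d=E^+\oplus E^-$, where $E^+=\R^m$ and $E^-=\R^n$ have standard bases $e_1,\dots,e_m$ and $e'_1,\dots,e'_n$. For $v=v^++v^-$ put $\|v\|=\max(\|v^+\|,\|v^-\|)$. Let $\lambda_1(x)$ be the least norm of a non-zero vector of $x\in\X$. Put
$$g_t=\begin{pmatrix}e^{t/m}I&0\\0&e^{-t/n}I\end{pmatrix},\quad u(\Theta)=\begin{pmatrix}I&\Theta\\0&I\end{pmatrix},\quad u^-(B)=\begin{pmatrix}I&0\\B&I\end{pmatrix},\quad \Lambda_\Theta=u(\Theta)\Z^d .$$
For fixed $r>0$ and large $t$, we have $\lambda_1(g_t\Lambda_\Theta)\leq r$ if and only if $\chi(\Theta,re^{t/n})\leq r^{d/m}$. Hence
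\begin{equation}\label{dani}
D(\Theta)=\limsup_{t\to\infty}\lambda_1(g_t\Lambda_\Theta)^{d/m},\qquad L(\Theta)=\liminf_{t\to\infty}\lambda_1(g_t\Lambda_\Theta)^{d/m}.
\end{equation}
Also $\Delta=(\max\lambda_1)^{d/m}$; see \cite[Section 3]{AW}. For a continuous $f:\X\to[0,\infty)$ put
$$\mathcal{E}(f,c,\mu)=\Big\{\Theta\ :\ \limsup_{t\to\infty}f(g_t\Lambda_\Theta)=c,\ \ \liminf_{t\to\infty}\lambda_1(g_t\Lambda_\Theta)=\mu\Big\}.$$

\begin{Theorem}\label{dyn}
Let $d\geq3$, let $f$ be continuous and tend to $0$ at infinity, and let $0<c_1\leq c_2<\max f$. There is $\mu^*>0$ such that $\mathcal{E}(f,c,\mu)$ is large for all $c\in[c_1,c_2]$ and $\mu\in(0,\mu^*]$.
\end{Theorem}

After reparametrizing the values of $f$, this covers all the continuous exhaustions of \cite{AW}, with equal weights.

\subsection{Notation}

Let $U$ and $U^-$ be the groups of matrices $u(\Theta)$ and $u^-(B)$. Put $\nu=1/m+1/n$, so that conjugation by $g_t$ expands $U$ and contracts $U^-$ by the factor $e^{\nu t}$. The groups
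$$Z'=SL_m(\R)\times SL_n(\R),\qquad Z=\{g_t\}\times Z'$$
commute with the flow.

Let $|h|$ be the distance from $h$ to $I$ in a fixed right-invariant Riemannian metric on $G$. Then $|hh'|\leq|h|+|h'|$ and $|h^{-1}|=|h|$. Put $B_Z=\{z\in Z:|z|\leq1\}$. On $\X$ we use the metric $\rho(x,x')=\min\{|h|:hx=x'\}$, and $F^{(r)}$ is the closed $r$-neighbourhood of $F$. The function $\log\lambda_1$ is Lipschitz, and the elements of a compact subset of $G$ act by uniformly Lipschitz maps. Implied constants depend only on $m,n$ and the norms, unless indicated.

We write $\Omega^+(x)$ and $\Omega^-(x)$ for the forward and backward limit sets of $x$, and
$$\lmax(x)=\sup_{t\in\R}\lambda_1(g_tx),\qquad \lmin(x)=\inf_{t\in\R}\lambda_1(g_tx).$$
Both functions are continuous along $Z$-orbits. We have
\begin{equation}\label{prod}
\inf_t\|g_tv\|=P(v):=\|v^+\|^{m/d}\|v^-\|^{n/d}.
\end{equation}
Since $\max(m,n)\geq2$, for each $A>1$ there is a compact $Q\subset Z'$ such that
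\begin{equation}\label{shrink}
\text{for every $v\in\R^d$ there is $z\in Q$ with } P(zv)\leq P(v)/A .
\end{equation}
For $0\leq t\leq T$ and any non-zero $v\in x$, the definition of $g_t$ gives
\begin{equation}\label{vee}
\min\big(\lambda_1(x),\lambda_1(g_Tx)\big)\ \leq\ \frac{\lambda_1(g_tx)}{\max(e^{-t/n},e^{(t-T)/m})}\ \leq\ \max\big(\|v\|,\|g_Tv\|\big).
\end{equation}
The minimum of the denominator over $t\in[0,T]$ is $e^{-T/d}$.

A lattice is \textbf{rational} if it contains a basis of $E^+$ and a basis of $E^-$. Rational lattices form a dense $Z$-invariant set, which contains $\Lambda_\Theta$ for rational $\Theta$. If $x$ is rational and $v^\pm\in x\cap E^\pm$ are non-zero, then $\lmax(x)\leq P(v^++v^-)$. So by \eqref{shrink},
\begin{equation}\label{push}
\inf_{z\in Z'}\lmax(zx)=0\qquad\text{for rational }x.
\end{equation}
A \textbf{diagonal} lattice is the image of $\Z^d$ under a positive diagonal matrix in $G$.

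\subsection{Links}

A segment $\Sigma=\{g_ts:0\leq t\leq T\}$ is an \textbf{$\eta$-link from $x$ to $x'$} if
$$\rho(s,x)\leq\eta,\qquad \rho(g_Ts,x')\leq\eta,\qquad e^{-\nu T}\leq\eta .$$
A lattice $w$ \textbf{$\delta$-follows} $\Sigma$ if $w=hs$ with $|g_thg_{-t}|\leq\delta$ for all $t\in[0,T]$.

An $\eta$-link from $zx$ is a $2\eta$-link from $z'x$ for all $z'$ near $z$. So if we have links from $zx$ to $x'$ for all $z$ in a compact set, then after doubling $\eta$ we may take them from a \textbf{finite list}.

\begin{Lemma}[Gluing]\label{glue}
Let $\Sigma_i=\{g_ts_i:a_i\leq t\leq b_i\}$, $1\leq i\leq N$, where $a_1=-\infty$ and $b_N=\infty$ are allowed. Suppose that each segment ends within $\delta$ of the start of the next, with $\delta$ small in terms of $N$. Then there are $z_i\in Z$, with $z_1=I$ and $|z_i|\ll_N\delta$, and a single trajectory which runs along $z_1\Sigma_1,\dots,z_N\Sigma_N$ in turn. Its distance from $z_ig_ts_i$ at the corresponding time is $O_N\big(\delta e^{-\nu(t-a_i)}+\delta e^{-\nu(b_i-t)}\big)$.
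\end{Lemma}

With infinitely many segments the errors $z_i$ would accumulate. The next lemma corrects each of them when it appears.

\begin{Lemma}[Steering]\label{steer}
There are $C_0\geq1$ and $0<\eta_*\leq1/C_0$ with the following property. Start with $x_0=w_0\in\X$, $z_0=I$ and $t_0=0$. At step $k=0,1,\dots$ choose $x_{k+1}\in\X$, a number $\eta_k\leq\eta_*$, and an $\eta_k$-link $\Sigma_k$ from $z_kx_k$ to $x_{k+1}$. Let $t_{k+1}-t_k$ be its length. The choices made so far determine a \textbf{drift} $z_{k+1}\in Z$ and a lattice $w_{k+1}$ with
$$|z_{k+1}|\leq C_0\eta_k,\qquad \rho(w_{k+1},x_{k+1})\leq C_0\eta_k .$$
For any finite or infinite sequence of choices there is $w\in\X$ such that for all $k$, with $\bar\eta_k=C_0(\eta_{k-1}+\eta_k+\eta_{k+1})$ and missing terms read as $0$,
$$g_{t_k}w\ \text{ $\bar\eta_k$-follows }\Sigma_k,\qquad g_{t_k}w\in\{u\in U:|u|\leq\bar\eta_k\}\,w_k .$$
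\end{Lemma}

In particular, if $x_0=\Lambda_{\Theta_0}$ then $w=\Lambda_\Theta$ with $\Theta$ close to $\Theta_0$.

A \textbf{bridge} from $x$ to $x'$ consists of non-zero vectors $v\in x$, $v'\in x'$ and elements $h_T,h'_T\in G$, defined for all large real $T$ and tending to $I$, such that
$$g_Th_Tx=h'_Tx',\qquad g_Th_Tv=h'_Tv'.$$
Using \eqref{vee} away from the endpoints, and continuity near them, we get
\begin{equation}\label{peak}
\max_{0\leq t\leq T}\lambda_1(g_th_Tx)\leq\max\big(\lmax(x),\lmax(x')\big)+o(1)\qquad(T\to\infty).
\end{equation}

\begin{Lemma}\label{bridge}
If $x,x'$ are rational, there is a bridge from $x$ to $zx'$ for all $z$ in a dense subset of $Z$. If $x,x'$ are diagonal, there is a bridge from $x$ to $x'$ in which $v$ generates $x\cap\R e'_1$ and $v'$ generates $x'\cap\R e_1$.
\end{Lemma}

It follows that for rational $x,x'$ and every $\eta>0$,
\begin{equation}\label{link}
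\text{there is an $\eta$-link from $x$ to $x'$ on which }\lambda_1\leq\max\big(\lmax(x),\lmax(x')\big)+\eta .
\end{equation}

We also need links whose depth is under control. For $k\geq0$ and $K=2^k$ put
$$\eps_k=K^{-\frac{d-2}{2d}},\qquad \mu_k=K^{-\frac12}=\eps_k^{d/(d-2)},$$
$$y_k=\eps_k\diag\big(1,K^{\frac1m},\dots,K^{\frac{m-1}m},\,1,K^{\frac1n},\dots,K^{\frac{n-1}n}\big)\Z^d .$$
Then $y_k=a^k\Z^d$ for a fixed diagonal $a\in Z$, and $\lambda_1(y_k)\asymp\lmax(y_k)\asymp\eps_k$.

\begin{Lemma}\label{deep}
Let $Q\subset Z$ be compact and let $k$ be large in terms of $Q$. For all $z,z'\in Q$ there is an $O_Q(2^{-k/d})$-link from $zy_k$ to $z'y_k$ on which $\max\lambda_1\asymp_Q\eps_k$ and $\min\lambda_1\asymp_Q\mu_k$.
\end{Lemma}

The last two lemmas are needed only for Theorem \ref{shape}.

\begin{Lemma}\label{top}
Let $\min(m,n)=1$ and use the maximum norm. For integers $N\to\infty$ and $T=(d-1)\log N$ there are lattices $s_N$ with $\lambda_1(s_N)\geq1-O(N^{-d})$, such that $s_N$, $g_Ts_N$ and $g_{-T}s_N$ tend to $\Z^d$. Moreover $s_N$ contains non-zero vectors $v,v'$ for which $v$, $g_Tv$, $v'$ and $g_{-T}v'$ are bounded.
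\end{Lemma}

\begin{Lemma}\label{upper}
Let $\min(m,n)=1$ and $\lmin(x)>0$. Then $\lmin(x)\ll\lmax(x)^{d/(d-2)}$. For the maximum norm we also have $\lmin(x)\ll(1-\lambda_1(x))^{(d-1)/d^2}$.
\end{Lemma}

\section{Two topological theorems}

For compact $F\subset\X$ write $x\too{F}x'$ if for every $\eta>0$ the set $F^{(\eta)}$ contains an $\eta$-link from $x$ to $x'$. This relation is closed, and it is transitive by Lemma \ref{glue}. It implies $zx\too{zF}zx'$ for $z\in Z$. If the trajectory of $w$ lies in $F$, then
\begin{equation}\label{het}
x\too{F}g_tw\too{F}x'\qquad\text{for all }x\in\Omega^-(w),\ x'\in\Omega^+(w),\ t\in\R .
\end{equation}
Call $y$ \textbf{minimal} if the closure $M$ of its trajectory is a compact minimal set of the flow. Then $\Omega^\pm(y)=M$, and $x\too{M}x'$ for all $x,x'\in M$.

The first theorem turns control of the drift at one fixed precision into exact control, inside a bounded neighbourhood of the same set.

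\begin{Theorem}\label{exact}
There is $\eta^*>0$, and for each compact $Q\subset Z$ a number $R_Q$, with the following property. Let $\eta\leq\eta^*$ and $x\in\X$. Let $F$ be a compact set containing an $\eta$-link from $zx$ to $z'x$ for all $z,z'\in B_Z$. Then there is a minimal $y$, with $\rho(y,x)\ll\eta$ and trajectory in $F^{(1)}$, such that for every compact $Q\subset Z$,
$$zy\too{F^{(R_Q)}}z'y\qquad\text{for all }z,z'\in Q .$$
\end{Theorem}

\noindent\textbf{\textit{Proof of Theorem \ref{exact}.}}
Fix a small constant $\delta_0>0$. We take $\eta^*$ small in terms of $\delta_0$.

\emph{Step 1: the point $y$.} Apply Lemma \ref{steer} with all $x_k=x$, taking $2\eta$-links in $F$ from a finite list. The resulting forward trajectory lies in $F^{(O(\eta))}$ and visits a closed ball of radius $O(\eta)$ around $x$ with bounded gaps. Let $M$ be a minimal subset of its limit set. Then $M$ meets this ball, and we take $y$ in the intersection.

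For $r\geq1$ define the closed set
$$S_r=\{s\in Z':y\too{F^{(r)}}sy\}.$$
Since $zF^{(r)}\subset F^{(r+|z|)}$, transitivity gives the rule
\begin{equation}\label{rule}
s_1,\dots,s_l\in S_r\ \text{ and }\ |s_1\cdots s_i|\leq b\ \text{ for all }i<l\quad\Longrightarrow\quad s_1\cdots s_l\in S_{r+b}.
\end{equation}

\emph{Step 2: every $z\in Z'$ with $|z|\leq1$ satisfies $|s^{-1}z|\leq\delta_0$ for some $s\in S_2$.} Glue the backward trajectory of $y$, a link in $F$ from $x$ to $zx$, and the forward trajectory of $zy$. We get a trajectory in $F^{(2)}$ with limit sets $M$ and $z_3zM$, where $|z_3|\ll\eta$. Since $M$ is invariant under the flow, we may replace $z_3$ by its component in $Z'$. By \eqref{het}, $s=z_3z$ belongs to $S_2$.

\emph{Step 3: if $s\in S_2$ and $|s|\leq1/2$, then $s^{-1}\in S_4$.} Put $p_0=I$. Given $p_j$ with $|p_j|\leq\delta_0$, apply Step 2 to $(p_js)^{-1}$. This gives $s_j\in S_2$ such that $p_{j+1}=p_js\,s_j$ satisfies $|p_{j+1}|\leq\delta_0$. For $i<j$ we have
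$$s^{-1}p_i^{-1}p_j=s_i\,s\,s_{i+1}\cdots s\,s_{j-1}.$$
The partial products have the form $(p_is)^{-1}p_l$ or $(p_is)^{-1}p_ls$, so they have size at most $2$. By \eqref{rule} this element lies in $S_4$. By compactness, $p_i^{-1}p_j$ is arbitrarily close to $I$ for suitable $i<j$. Hence $s^{-1}\in S_4$.

\emph{Step 4: improving the precision.} Put $S^*_r=S_r\cap S_r^{-1}$ and $\delta_j=2^{-j}\delta_0$. We claim that there are numbers $r_j$, with $r_0=4$ and $0\leq r_{j+1}-r_j\ll\delta_j^{1/3}$, such that
\begin{equation}\label{sk}
\text{every $z\in Z'$ with $|z|\leq\delta_j^{1/3}$ satisfies $|s^{-1}z|\leq\delta_j$ for some $s\in S^*_{r_j}$.}
\end{equation}
For $j=0$ this follows from Steps 2 and 3. Assume it for $j$, and let $|z|\leq\delta_{j+1}^{1/3}$. Write $z=sh$ with $s\in S^*_{r_j}$ and $|h|\leq\delta_j$.

The Lie algebra of $Z'$ is semisimple, so it has a basis of brackets $[X_i,Y_i]$. Write $\log h=\sum_i\tau_i[X_i,Y_i]$, where $|\tau_i|\ll\delta_j$. The elements $\exp(\operatorname{sgn}(\tau_i)|\tau_i|^{1/2}X_i)$ and $\exp(|\tau_i|^{1/2}Y_i)$ have size $O(\delta_j^{1/2})$. By \eqref{sk} they are approximated within $\delta_j$ by some $\alpha_i,\beta_i\in S^*_{r_j}$. The Campbell--Hausdorff formula gives
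$$\log\prod_i\alpha_i\beta_i\alpha_i^{-1}\beta_i^{-1}=\sum_i[\log\alpha_i,\log\beta_i]+O(\delta_j^{3/2})=\log h+O(\delta_j^{3/2}).$$
So $s'=s\prod_i\alpha_i\beta_i\alpha_i^{-1}\beta_i^{-1}$ satisfies $|s'^{-1}z|\leq\delta_{j+1}$, as $\delta_0$ is small. Both $s'$ and its inverse are products of elements of $S^*_{r_j}$ of total size $O(\delta_j^{1/3})$. By \eqref{rule}, the claim holds for $j+1$.

Since $\delta_0$ is small, $r_j\leq5$ for all $j$. Let $z\in Z'$ with $|z|\leq\delta_0^{1/3}$. Applying \eqref{sk} to successive remainders, we find $s_j\in S_5$ with $|(s_0\cdots s_j)^{-1}z|\leq\delta_j$. The partial products have size at most $1$, so $z\in S_6$.

Thus $S_6$ contains a fixed neighbourhood of $I$ in $Z'$. For $z,z'\in Q$, the element $z^{-1}z'$ is a product of $O_Q(1)$ elements of this neighbourhood and some $g_t$. Since $y\too{M}g_ty$, the theorem follows. \qed

The second theorem produces the matrices.

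\begin{Theorem}\label{real}
Let $y$ be minimal and let $M$ be the closure of its trajectory. Let $F_0,F$ be compact with $F_0\subset\operatorname{int}F$. Let $p_0,p_1,p_2\in\X$ with $p_0\notin M$, and suppose that
$$zy\too{F_0}p_0\too{F_0}y\quad(z\in B_Z),\qquad y\too{F}p_i\too{F}y\quad(i=1,2).$$
Then the set of $\Theta$ for which $\{g_t\Lambda_\Theta:t\geq0\}$ is bounded and $\{p_1,p_2\}\subset\Omega^+(\Lambda_\Theta)\subset F$ is large.
\end{Theorem}

\noindent\textbf{\textit{Proof of Theorem \ref{real}.}}
Let $V$ be open and let $\Theta_0\in V$ be rational. Put $\beta=\rho(p_0,M)/4$. Let $\delta$ be small in terms of $\beta$, of $V$ and $\Theta_0$, and of the distance from $F_0$ to the complement of $F$.

We prepare two finite lists of segments in $F_0^{(\delta)}$. Each contains a $\delta$-link from $zy$ to $y$ for every $z\in Z$ with $|z|\leq C_0\delta$.
\begin{itemize}
\item The links of list A pass within $\delta$ of $p_0$. Let $T_A$ be their largest length.
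\item The links of list B are longer than $T_A$ and stay within $\beta$ of $M$ up to time $T_A$.
\end{itemize}
List B exists because a sufficiently precise link from $zy$ stays close to $zg_ty$ for $t\leq T_A$.

Apply Lemma \ref{steer} with $x_0=\Lambda_{\Theta_0}$ and $x_k=y$ for $k\geq1$. The first link is a $\delta$-link given by \eqref{link} and the density of rational lattices. Then proceed in rounds $i=1,2,\dots$. Round $i$ begins with $N_i$ \emph{free} steps, at each of which we may use either list. It ends with three $(\delta/i)$-links, taken from finite lists. The first and third lie in $F_0^{(\delta/i)}$. The second lies in $F^{(\delta/i)}$ and passes within $\delta/i$ of both $p_1$ and $p_2$. We take $N_i$ larger than the maximal total length of these three links.

Each sequence in $\{A,B\}^{\mathbb{N}}$ gives some $\Theta\in V$. Its trajectory follows the second link of the $i$th triple within $O(\delta/i)$. Along all other links, except the initial one, it lies in $F_0^{(O(\delta))}\subset F$. So $\Theta$ has the required properties.

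By the choice of $N_i$, the $l$th free step ends by time $C'l$, with $C'$ independent of $l$ and of the choices. Suppose that two sequences first differ at place $l$, and that they give $\Theta$ and $\Theta'$. At some time $t\leq C'l$ the two trajectories are at distance at least $\beta$. Hence $\|\Theta-\Theta'\|\gg\beta e^{-\nu C'l}$. So the set of these $\Theta$ maps onto $\{A,B\}^{\mathbb{N}}$, with its dyadic metric, by a H\"older map. It therefore has positive Hausdorff dimension. \qed

\section{Applications; Proofs of Theorems 1--4}

\subsection{Excursions}

For large $k$, Lemma \ref{deep} allows us to apply Theorem \ref{exact} with $x=y_k$. We get a minimal point $\hat y_k$ with $\rho(\hat y_k,y_k)\ll2^{-k/d}$. Let $M_k$ be the closure of its trajectory. For each compact $Q\subset Z$ there is $A_Q$, independent of $k$, such that the compact set
$$F_{k,Q}=\{A_Q^{-1}\mu_k\leq\lambda_1\leq A_Q\eps_k\}$$
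contains $QM_k$ and
\begin{equation}\label{hub}
z\hat y_k\too{F_{k,Q}}z'\hat y_k\qquad(z,z'\in Q).
\end{equation}

An \textbf{excursion at level $k$} is a lattice $w$ with bounded trajectory, such that $\Omega^-(w)=M_k$ and $\Omega^+(w)=zM_k$ for some $z\in B_Z$. Suppose we have a bounded number of segments, leading from near $y_k$ back to near $y_k$ with small jumps. Gluing them between the backward and forward trajectories of $\hat y_k$ gives an excursion.

Let $j,k\geq k_0$, where $k_0$ is a large constant. Steer from $y_k$ to $y_j$ and back, changing the index by one at each step; if $j=k$, use a single link. The link from $zy_i$ to $y_{i\pm1}=a^{\pm1}y_i$ is supplied by Lemma \ref{deep} with $Q=B_Z\cup\{a,a^{-1}\}$. Gluing the resulting segment as above, we get an excursion $w_{k,j}$ at level $k$. It passes within $O(2^{-\min(j,k)/d})$ of $y_j$, and for a constant $C_1\geq1$,
\begin{equation}\label{ladder}
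\lmax(w_{k,j})\leq C_1\eps_{\min(j,k)},\qquad C_1^{-1}\mu_{\max(j,k)}\leq\lmin(w_{k,j})\leq C_1\mu_{\max(j,k)} .
\end{equation}
Fix $N_0$ such that $\lambda_1(y_{j-N_0})\geq2C_1\eps_{j-1}$ for all $j\geq N_0$. After increasing $k_0$, we have for $k\geq j\geq k_0$
\begin{equation}\label{lift}
\lambda_1(a^{-N_0}\hat y_j)\geq C_1\eps_{j-1},\qquad \lmax(a^{-N_0}w_{k,j})\geq C_1\eps_{j-1}.
\end{equation}
By \eqref{ladder}, $\lambda_1\leq C_1\eps_k$ on $M_k$. In particular $a^{-N_0}\hat y_k\notin M_k$.

\begin{Claim}\label{claim}
For every compact $Q\subset Z$ there is $C_Q$ with the following property. Let $k\geq k_0$, let $f$ be continuous, and suppose that $f<c$ on $\{\lambda_1\leq C_Q\eps_k\}$. Let $w$ be an excursion at level $k$ such that
$$\sup_tf(z_0g_tw)\leq c\leq\sup_tf(z_1g_tw)\qquad\text{for some }z_0,z_1\in Q .$$
Then $\mathcal{E}(f,c,\mu)$ is large whenever $0<\mu\leq C_Q^{-1}\min(\lmin(w),\mu_k)$.
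\end{Claim}

\noindent\textbf{Proof of Claim \ref{claim}.}
Enlarge $Q$ so that it is path connected, contains $I$ and $a^{-N_0}$, and satisfies \eqref{shrink} with $A=3C_1^2$. Choose $C_Q>A_{QB_Z}$ so large that elements of $Q$ change $\lambda_1$ by a factor of at most $C_Q/C_1$. Put
$$F_0=F_{k,QB_Z},\qquad F=\{f\leq c\}\cap\{\lambda_1\geq\mu\}.$$
The set $F$ is compact. On $F_0$ we have $f<c$ and $\lambda_1>\mu$, so $F_0\subset\operatorname{int}F$.

The function $z\mapsto\sup_tf(zg_tw)$ is continuous, so it equals $c$ at some $z\in Q$. The trajectory of $zw$ lies in $F$. Its limit sets lie in $F_0$, so the supremum is attained at a point $p_1$ of the trajectory.

Next choose $j\geq k$ with $C_1^{-1}\mu_{j+1}<\mu\leq C_1^{-1}\mu_j$. By \eqref{ladder}, $\mu\leq\lmin(w_{k,j})\leq2C_1^2\mu$. By \eqref{prod} and \eqref{shrink}, some element of $Q$ reduces $\lmin(w_{k,j})$ to at most $\mu$. By continuity, $\lmin(z'w_{k,j})=\mu$ for some $z'\in Q$. The trajectory of $z'w_{k,j}$ lies in $\{\lambda_1\leq C_Q\eps_k\}$, hence in $F$. Its limit sets lie in $F_0$, so it contains a point $p_2$ with $\lambda_1(p_2)=\mu$.

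By \eqref{het} and \eqref{hub}, Theorem \ref{real} applies with $y=\hat y_k$ and $p_0=a^{-N_0}\hat y_k$. The matrices it provides belong to $\mathcal{E}(f,c,\mu)$. \qed

\subsection{Proof of Theorem \ref{dyn}}

Choose $\theta>0$ such that $f<c_1$ on $\{\lambda_1\leq\theta\}$. Choose a rational $x$ with $f(x)>c_2$. By \eqref{push} there is $z\in Z'$ with $\lmax(zx)\leq\theta/2$. Put $Q=\{I,z^{-1}\}$.

Use \eqref{link} to get $2^{-k/d}$-links from $y_k$ to $zx$ and back, and glue them into an excursion $w$ at level $k$. It passes within $O(2^{-k/d})$ of $zx$. For large $k$ we have $C_Q\eps_k\leq\theta$ and $\lmax(w)\leq\theta$, and therefore
$$\sup_tf(g_tw)\leq c_1,\qquad \sup_tf(z^{-1}g_tw)\geq c_2 .$$
Fix such a $k$. Claim \ref{claim} applies to every $c\in[c_1,c_2]$ with this same $w$. \qed

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{bad}}

By \eqref{dani}, the set in Theorem \ref{main} is $\mathcal{E}(\lambda_1,r,\mu)$ with $r=c^{m/d}$ and $\mu=\ell^{m/d}$. Theorem \ref{dyn} covers every compact subinterval of $(0,\Delta)$. So it remains to treat small $r$, with $\mu$ at most a small constant times $r^{d/(d-2)}$.

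Put $Q=\{I,a^{-N_0}\}$. Given a small $r$, choose $j\geq k_0$ with $C_1\eps_j\leq r<C_1\eps_{j-1}$. Put $k=j+N_1$, where the constant $N_1\geq0$ is so large that $C_Q\eps_k<C_1\eps_j$. By \eqref{ladder} and \eqref{lift},
$$\lmax(w_{k,j})\leq r\leq\lmax(a^{-N_0}w_{k,j}),\qquad \lmin(w_{k,j})\asymp\mu_k\asymp r^{d/(d-2)} .$$
Claim \ref{claim} with $f=\lambda_1$ completes the proof of Theorem \ref{main}. \qed

The first assertion of Corollary \ref{bad} follows, since $D\geq L$. If $L(\Theta)>0$ and $D(\Theta)=\Delta$, then $\Omega^+(\Lambda_\Theta)$ contains a lattice which maximizes $\lambda_1$ and has a bounded trajectory. For the maximum norms this is impossible: by Haj\'os' theorem \cite{Ha}, a unimodular lattice with $\lambda_1=1$ contains a standard basis vector. For $(m,n)=(2,1)$ and any norm, Kleinbock and Rao \cite{KR} proved that $L(\Theta)>0$ implies $D(\Theta)<\Delta$. \qed

\subsection{Proof of Theorem \ref{shape}}

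Let $L(\Theta)>0$, and let $x\in\Omega^+(\Lambda_\Theta)$ maximize $\lambda_1$ on this set. Then $\lambda_1(x)=\lmax(x)=D(\Theta)^{m/d}$ and $\lmin(x)\geq L(\Theta)^{m/d}$. Since $mn=d-1$, Lemma \ref{upper} gives part (a) and the second inclusion in (b).

We turn to the first inclusion. The case $\ell=0$ follows from Theorem \ref{psi}, and Theorem \ref{main} covers $c$ bounded away from $1$. It remains to show that for $r<1$ close to $1$, the set $\mathcal{E}(\lambda_1,r,\mu)$ is non-empty when $\mu$ is at most a small constant times $(1-r)^{(d-1)/d^2}$.

Fix $z\in Z'$ with $\lmax(z\Z^d)\leq1/4$, and put $Q=\{I\}\cup z^{-1}B_Z$. Fix a large $k$ with $C_Q\eps_k<1/2$, and fix $2^{-k/d}$-links from $y_k$ to $z\Z^d$ and back, as in \eqref{link}. For large $N$, insert between them the segment $\{zg_ts_N:|t|\leq T\}$ of Lemma \ref{top}, and glue to get an excursion $w$.

The argument for \eqref{peak} applies to both halves of the inserted segment. So $\lmax(w)\leq1/2$, if $k$ was chosen large and $N$ is large. By \eqref{vee},
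$$\lmin(w)\gg e^{-T/d}=N^{-(d-1)/d}.$$
Since $e^{-\nu T}=N^{-d}$, Lemma \ref{glue} shows that the trajectory of $w$ passes within $O(N^{-d})$ of $z'zs_N$, for some $z'\in B_Z$. Hence
$$\lmax\big((z'z)^{-1}w\big)\geq1-O(N^{-d}).$$
Choose $N\asymp(1-r)^{-1/d}$ so that the right-hand side is at least $r$, and apply Claim \ref{claim}. \qed

\subsection{Proof of Theorem \ref{psi}}

Put $r=c^{m/d}$. By density of rational lattices, \eqref{push} and continuity along $Z'$-orbits, there are rational $x_i$ with $\lmax(x_i)\to r$. Moving them along the flow, we may assume $\lambda_1(x_i)=\lmax(x_i)$.

Choose diagonal lattices $y^\pm_i$ with $\lmax(y_i^\pm)\to0$, such that the only shortest vectors of $y^-_i$ lie on $\R e'_1$ and those of $y^+_i$ lie on $\R e_1$. For example, take $y_i^\mp=g_{\pm C}\,y_{i+i_0}$ with large constants $C$ and $i_0$. Let $\delta_i$ decrease to $0$, with $\delta_i$ so small that these shortest vectors remain the only ones under perturbations of size $O(\delta_i)$.

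Let $\Theta_0$ be a rational point of the given open set. We steer from $\Lambda_{\Theta_0}$ to $x_1$ by a $\delta_1$-link, and then in stages. Stage $i$ is
$$x_i\to y^-_i\to y^-_i\to\cdots\to y^-_i\Rightarrow y^+_i\to x_{i+1}.$$
Single arrows are $\delta_i$-links as in \eqref{link}, taken from finite lists fixed in advance. Let $2\beta_i>0$ be a lower bound for $\lambda_1$ on the lists of stages $i$ and $i+1$. The double arrow is a segment of length $T$ of the bridge from $y^-_i$ to $y^+_i$ in Lemma \ref{bridge}, translated by the current drift. It starts at a time $\sigma_i$ and ends at $\sigma'_i=\sigma_i+T$.

We now choose $\sigma_i$ and $T$. The final lattice $g_{\sigma_i}\Lambda_\Theta$ will have a shortest vector $g_{\sigma_i}v_i$, where $v_i=(\Theta q_i-p_i,\,q_i)$. We fix its sign so that it corresponds to the vector $v$ of the bridge. By Lemma \ref{steer}, this lattice differs from the current lattice $w_k$ by a small element of $U$, and $U$ does not change $E^-$-components. So $q_i$ is known before $T$ is chosen, and $\|q_i\|\asymp_ie^{\sigma_i/n}$. Define $T$ by
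$$e^{-(\sigma_i+T)/m}\lambda_1(y^+_i)=\psi(\|q_i\|).$$
Since $\psi(t)=o(t^{-n/m})$, we have $T\to\infty$ as $\sigma_i\to\infty$. We repeat the step $y_i^-\to y_i^-$ until $\|q_i\|\geq i$, the elements $h_T,h'_T$ have size at most $\delta_i$, both $e^{-\nu T}$ and the error in \eqref{peak} are at most $\delta_i$, and
\begin{equation}\label{wait}
t^{n/m}\psi(t)\leq\beta_i^{d/m}\qquad\text{for all }t\geq\|q_i\| .
\end{equation}
The double arrow is then an $O(\delta_i)$-link.

The drifts and the errors tend to $0$. So the resulting $\Theta$ satisfies $\limsup\lambda_1(g_t\Lambda_\Theta)=r$, that is, $D(\Theta)=c$. The bridge carries $v$ to $v'$. Hence $g_{\sigma'_i}v_i$ is a shortest vector of $g_{\sigma'_i}\Lambda_\Theta$, and
$$\|v_i^+\|=(1+O(\delta_i))\,\psi(\|q_i\|).$$

Now let $\xi=(\Theta q-p,\,q)$ with $q\neq0$. Let $\tau$ be the time at which $\|g_\tau\xi^+\|=\|g_\tau\xi^-\|$, with $\tau=\infty$ if $\xi^+=0$. If $\tau\geq\sigma_i$, comparing $\xi$ with $v_i$ at time $\sigma_i$ gives $\|q\|\geq\|q_i\|$. In particular $\tau<\infty$. We distinguish three cases.
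\begin{itemize}
\item If $\sigma_i\leq\tau\leq\sigma'_i$, comparing at time $\sigma'_i$ gives $\|\xi^+\|\geq\|v_i^+\|\geq(1-O(\delta_i))\psi(\|q\|)$.
\item If $\sigma'_i\leq\tau\leq\sigma_{i+1}$, then $\|\xi^+\|\,\|q\|^{n/m}=\|g_\tau\xi\|^{d/m}\geq\beta_i^{d/m}$. By \eqref{wait}, $\|\xi^+\|\geq\psi(\|q\|)$.
\item If $\tau$ stays bounded above as $\|q\|\to\infty$, then $\|\xi^+\|=e^{-\nu\tau}\|q\|\to\infty$.
\end{itemize}
So $\Theta$ has exact order $\psi$.

Finally, at each stage we may replace the bridge by its image under $\diag(I,-I)$. This keeps $q_i$ and reverses the approximate direction of the small vector $\Theta q_i-p_i$. Different sequences of signs therefore give different matrices, and there are uncountably many. \qed

\noindent\textbf{Remark.} The hypothesis $\min(m,n)=1$ cannot be dropped from Theorem \ref{shape}(a). Take $m=n=2$ and $\Theta=s\,bb^{T}$, where $b=(1,\sqrt2)^T$ and $s>0$ is small. For $p=0$ we have $\|\Theta q\|\asymp s|b^Tq|\gg s/\|q\|$. For $p\neq0$ and large $q$, the distance from $p$ to $\R b$ gives $\|\Theta q-p\|\gg1/(s\|q\|)$. Together with Dirichlet's theorem for $b^Tq$, this yields $L(\Theta)\asymp D(\Theta)\asymp s$.

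\section{Technical lemmas}

Every $h\in G$ near $I$ factors uniquely as $h=u\,u^-z$ with $u\in U$, $u^-\in U^-$ and $z\in Z$ near $I$. The factors are Lipschitz functions of $h$.

\noindent\textbf{Proof of Lemma \ref{glue}.}
Let $N=2$, and let $x,x'$ be the two endpoints to be joined. Write $x=u\,u^-zx'$ with factors of size $O(\delta)$. The trajectory through $u^{-1}x=u^-zx'$ approaches that of $x$ in the past, and that of $zx'$ in the future, at the rate $\delta e^{-\nu|t|}$. For general $N$, attach the segments one at a time. \qed

\noindent\textbf{Proof of Lemma \ref{steer}.}
We construct $w_k$ with $\rho(w_k,x_k)\leq C\eta_{k-1}$, for a constant $C$. Write $w_k=u\,u^-z_kx_k$ with factors of size $O(C\eta_{k-1})$. This defines the drift $z_k$.

Let $\Sigma_k$ start at $s$ and have length $T_k$. Write $z_kx_k=hs$ with $|h|\leq\eta_k$, and factor $u^-h=\tilde u\,\tilde u^-\tilde z$. The factors $\tilde u$ and $\tilde z$ are trivial when $h=I$. Hence
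$$|\tilde u|,\ |\tilde z|\ll\eta_k,\qquad |\tilde u^-|\ll C\eta_{k-1}+\eta_k .$$
Put $u(\Theta_k)=(u\tilde u)^{-1}$, so that $u(\Theta_k)w_k=\tilde u^-\tilde zs$. Put $w_{k+1}=g_{T_k}u(\Theta_k)w_k$. Since $e^{-\nu T_k}\leq\eta_k$,
$$\rho(w_{k+1},x_{k+1})\ll\eta_k+C\eta_{k-1}\eta_k .$$
So the induction closes if $C$ is large and $\eta_*$ is small in terms of $C$.

Let $w=u\big(\sum_je^{-\nu t_j}\Theta_j\big)w_0$. Then
$$g_{t_k}w=u\Big(\sum_{j\geq k}e^{-\nu(t_j-t_k)}\Theta_j\Big)w_k=u\Big(\sum_{j>k}e^{-\nu(t_j-t_k)}\Theta_j\Big)\tilde u^-\tilde zs .$$
We have $\|\Theta_j\|\ll\eta_{j-1}+\eta_j$ and $e^{-\nu T_j}\leq\eta_j\leq1/2$. So the last sum, multiplied by $e^{\nu T_k}$, is $O(\eta_k+\eta_{k+1})$. Both assertions follow. \qed

\noindent\textbf{Proof of Lemma \ref{bridge}.}
Let $\pi^\pm$ be the projections onto $E^\pm$. Call $\zeta\in Z$ \emph{attainable} if there are $\gamma_T\in SL_d(\Z)$ and a non-zero $e\in\Z^d$, with $\gamma_Te$ independent of $T$, such that
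\begin{equation}\label{att}
e^{-T/m}\gamma_T\to\zeta\pi^+,\qquad e^{-T/n}\gamma_T^{-1}\to\zeta^{-1}\pi^-\qquad(T\to\infty).
\end{equation}

\emph{Positive diagonal matrices are attainable.} Let $\zeta=\diag(\alpha_1,\dots,\alpha_m,\beta_1^{-1},\dots,\beta_n^{-1})$ and $\Pi=\prod\alpha_i=\prod\beta_j$. Put
$$k_{ij}=\big\lfloor\alpha_i^{1/n}\beta_j^{1/m}(e^T/\Pi)^{1/(mn)}\big\rfloor .$$
Then $\prod_jk_{ij}\sim\alpha_ie^{T/m}$ and $\prod_ik_{ij}\sim\beta_je^{T/n}$.

Use coordinates $\xi_i$ on $E^+$ and $\xi'_j$ on $E^-$. Let $\gamma_{ij}$ act by $(\xi_i,\xi'_j)\mapsto(k_{ij}\xi_i-\xi'_j,\ \xi_i)$ and fix the other coordinates. Put $A_j=\gamma_{mj}\cdots\gamma_{1j}$ and $B_i=\gamma_{i1}\cdots\gamma_{in}$. Since $\gamma_{ij}$ and $\gamma_{i'j'}$ commute when $i\neq i'$ and $j\neq j'$, we may define
$$\gamma_T=A_1\cdots A_n=B_m\cdots B_1 .$$
Direct computation gives
\begin{align*}
A_j&:(\xi_1,\dots,\xi_m,\xi'_j)\mapsto(k_{1j}\xi_1-\xi'_j,\ k_{2j}\xi_2-\xi_1,\ \dots,\ k_{mj}\xi_m-\xi_{m-1},\ \xi_m),\\
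B_i^{-1}&:(\xi'_1,\dots,\xi'_n,\xi_i)\mapsto(k_{i1}\xi'_1-\xi_i,\ k_{i2}\xi'_2-\xi'_1,\ \dots,\ k_{in}\xi'_n-\xi'_{n-1},\ \xi'_n),
\end{align*}
with the other coordinates fixed. Thus
$$A_j=\diag(k_{1j},\dots,k_{mj},0,\dots,0)+O(1),\qquad B_i^{-1}=\diag(0,\dots,0,k_{i1},\dots,k_{in})+O(1).$$
All the $k_{ij}$ have the same order of magnitude, so multiplying out gives \eqref{att}. Also $\gamma_Te'_1=-e_1$.

\emph{Attainable elements are dense.} They are stable under left and right multiplication by $SL_m(\Z)\times SL_n(\Z)$. By the Smith normal form, every element of $Z$ with rational entries is attainable.

\emph{Construction of the bridge.} Choosing bases adapted to $x\cap E^-$ and $x'\cap E^+$, write $x=H\Z^d$ and $x'=H'\Z^d$ with
$$H=u^-\zeta_1,\qquad H'=u\zeta_2,\qquad u^-\in U^-,\ u\in U,\ \zeta_1,\zeta_2\in Z .$$
Replacing $x'$ by $zx'$ replaces $\zeta_2$ by $z\zeta_2$. So it suffices to construct a bridge when $\zeta=\zeta_2^{-1}\zeta_1$ is attainable. This includes the diagonal case.

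Put $W=H'\gamma_TH^{-1}$. It maps $x$ to $x'$, and it maps $v=He$ to $v'=H'\gamma_Te$. Since $u\pi^+=\pi^+u^-=\pi^+$ and $u^-\pi^-=\pi^-u=\pi^-$ for all $u\in U$ and $u^-\in U^-$, \eqref{att} gives
$$e^{-T/m}W\to\pi^+,\qquad e^{-T/n}W^{-1}\to\pi^- .$$
In terms of the blocks of $W$,
$$W=u^-(W_{21}W_{11}^{-1})\,\diag(W_{11},S)\,u(W_{11}^{-1}W_{12}),$$
where $S^{-1}$ is the lower right block of $W^{-1}$. The outer factors tend to $I$, and so does $g_{-T}\diag(W_{11},S)$. Hence $W=(h'_T)^{-1}g_Th_T$ with $h_T,h'_T\to I$. \qed

\noindent\textbf{Proof of Lemma \ref{deep}.}
Write $K=2^k$, $\eps=\eps_k$ and $T=\log K$. Let $\sigma\in Z'$ be a signed permutation matrix with $\sigma e_{i+1}=\pm e_i$ and $\sigma e'_j=\pm e'_{j+1}$, the indices being read cyclically.

Let $u\in U$ send $e'_1$ to $e'_1+K^{-1/m}e_m$ and fix the other basis vectors. The lattice $g_Tuy_k$ has the basis
$$\eps K^{i/m}e_i\ \ (1\leq i\leq m),\qquad v=\eps(e_m+K^{-1/n}e'_1),\qquad \eps K^{(j-2)/n}e'_j\ \ (2\leq j\leq n).$$
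Replace $\eps Ke_m$ by $Kv-\eps Ke_m=\eps K^{(n-1)/n}e'_1$. This shows that
$$g_Tuy_k=u^-\sigma y_k,$$
where $u^-\in U^-$ sends $e_m$ to $e_m+K^{-1/n}e'_1$ and fixes the other basis vectors. So the segment $\Sigma$ of length $T$ starting at $uy_k$ is an $O(K^{-1/d})$-link from $y_k$ to $\sigma y_k$. At both of its ends $\lambda_1\asymp\eps$, and both $v$ and $g_{-T}v$ have norm $O(\eps)$. By \eqref{vee}, on $\Sigma$ we have
$$\max\lambda_1\asymp\eps,\qquad \min\lambda_1\asymp\eps K^{-1/d}=\mu_k .$$

Next let $I+sE_{ij}$, $i<j$, be an upper elementary matrix in the factor $SL_m(\R)$. It fixes $y_k$ when $s\in K^{(i-j)/m}\Z$. So for every real $s$ it moves $y_k$ by $O(K^{-1/d})$. The same holds in the factor $SL_n(\R)$.

Every elementary matrix of $Z'$ is conjugate to an upper one by a power of $\sigma$, and $\sigma$ has finite order. So for $z,z'\in Q$ we can write $z^{-1}z'=h_1\cdots h_Ng_s$ with $N,|s|\ll_Q1$. Here each $h_i$ is either $\sigma$ or an upper elementary matrix of size $O_Q(1)$, and we may assume that $\sigma$ occurs.

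For each $i$ with $h_i=\sigma$, take the segment $zh_1\cdots h_{i-1}\Sigma$. These segments lead from $zy_k$ to $zh_1\cdots h_Ny_k$, with jumps of size $O_Q(K^{-1/d})$. Glue them, and change the total length by $s$. \qed

For the last two lemmas, note that exchanging $E^+$ with $E^-$ and reversing time exchanges $(m,n)$ with $(n,m)$. Both statements are invariant under this symmetry, so we assume $n=1$.

\noindent\textbf{Proof of Lemma \ref{top}.}
Let $\theta=(N^{-1},\dots,N^{-m})^T$ and $b=(N^{-m},\dots,N^{-1})$. Put
$$H=\begin{pmatrix}I&\theta\\-b&1\end{pmatrix},\qquad s_N=(\det H)^{-1/d}H\Z^d,\qquad \det H=1+b\theta=1+mN^{-d}.$$
Suppose that $H(p,q)=(p+q\theta,\ q-bp)$ is non-zero and has norm less than $1$, with $(p,q)$ integral. For large $N$ this forces $q=\pm1$, say $q=1$. Then $p_i\in\{0,-1\}$ for all $i$, so $q-bp\geq1$, a contradiction. Hence $\lambda_1(s_N)\geq1-O(N^{-d})$. Clearly $s_N\to\Z^d$. For $v$ and $v'$ take the rescaled vectors $He'_1$ and $He_1$.

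Let $J$ be the $m\times m$ matrix with $Je_i=e_{i+1}$ for $i<m$ and $Je_m=0$. We have
$$\begin{pmatrix}NI-J&-e_1\\e_m^T&0\end{pmatrix}=u^-(b)\,\diag(I-J/N,\,1)\,g_T\,u(-\theta),$$
and the left-hand side belongs to $SL_d(\Z)$. So $g_Tu(-\theta)\Z^d$ and $g_{-T}u^-(-b)\Z^d$ tend to $\Z^d$. Conjugating by $\diag(I,-1)$, we see that $g_Tu(\theta)\Z^d$ does too. Finally,
$$H=u^-(-b)\diag(I,1+b\theta)\,u(\theta)=u(\theta)\diag(I+\theta b,1)\,u^-(-b).$$
The first factorization gives $g_Ts_N\to\Z^d$, and the second gives $g_{-T}s_N\to\Z^d$. \qed

\noindent\textbf{Proof of Lemma \ref{upper}.}
Put $\mu=\lmin(x)$ and $A=\lmax(x)^d$. By \eqref{prod}, every non-zero $v\in x$ satisfies $\|v^+\|^m\|v^-\|\geq\mu^d$.

\emph{First inequality.} Put $r_{-1}=1$. Among the non-zero $v\in x$ with $\|v^+\|<r_{k-1}$, let $v_k$ minimize $\|v^-\|$, with $v_k^->0$. Put $r_k=\|v_k^+\|$ and $q_k=\|v_k^-\|$. Then $q_k$ is non-decreasing and unbounded. The open box $\{\|v^+\|<r_k,\ \|v^-\|<q_{k+1}\}$ contains no non-zero point of $x$, and some $g_t$ maps it to a ball. Hence $q_{k+1}r_k^m\leq A$, and so $q_{k+1}/q_k\leq A\mu^{-d}$.

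The vectors $v_k$ span $\R^d$. Indeed, their span $W$ contains $\lim v_k/q_k$, so it contains $E^-$. If $W\neq\R^d$, the covolume of $g_t(x\cap W)$ would tend to $0$, contradicting $\mu>0$.

Let $0=k_0<k_1<\dots<k_m$ be the indices at which the span grows. For $1\leq j\leq m$ put
$$R_j=q_{k_j}/q_{k_j-1},\qquad \xi_j=v_{k_j}-R_jv_{k_j-1}\in E^+ .$$
Then $\|\xi_j\|\leq2R_j(A/q_{k_j})^{1/m}$ and $q_{k_j}\geq q_0R_1\cdots R_j$. Therefore
$$1\leq|\det(v_{k_0},\dots,v_{k_m})|=|\det(v_0,\xi_1,\dots,\xi_m)|\ll A\prod_{j=1}^mR_j^{(j-1)/m}\leq A\,(A\mu^{-d})^{(m-1)/2}.$$
This says that $\mu\ll\lmax(x)^{(m+1)/(m-1)}$.

\emph{Second inequality.} Put $r=\lambda_1(x)$ and $x'=r^{-1}x$. We show that the covolume $r^{-d}$ of $x'$ satisfies $r^{-d}-1\gg\mu^{d^2/m}$, which suffices.

Let $v\in x'$ have $\|v^+\|<1$ and the least possible $v^->0$. Then $v^-\geq1$. If $v^-\geq2$, the box $(0,1)^m\times(0,2)$ embeds in $\R^d/x'$, and we are done. Otherwise $\|v^+\|\geq\alpha:=(\mu^d/2)^{1/m}$. Any other $\xi\in x'$ with $\|\xi^+\|<1$ and $\xi^->0$ satisfies $\xi^--v^-\geq\beta:=2^{-m}\mu^d$, as we see by considering $\xi-v$.

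The set $B=(0,1)^m\setminus\big((0,1)^m+v^+\big)$ has volume at least $\alpha$. Consider
$$(0,1)^d\ \cup\ \big(B\times[1,1+\beta)\big).$$
The only non-zero vectors of $x'$ which could be differences of two of its points are $\pm v$, and these are excluded by the definition of $B$. So this set embeds in $\R^d/x'$. Hence $r^{-d}\geq1+\alpha\beta$, and $\alpha\beta\asymp\mu^{d^2/m}$. \qed

\end{document}
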